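\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Soc}{Soc}

\title{Level O-sequences of socle degree 4 via points on lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masuti and Rossi determined the Hilbert functions $(1,3,h_2,h_3,h_4)$ of Artinian local level algebras. We give a short proof of their theorem, valid over any infinite field. For $h_4\ge 2$ their lists of dual generators are replaced by one formula, in which each generator is a sum of at most three powers of independent linear forms. The Gorenstein case is read directly from the two top components of a dual generator.
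\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field and $(A,\m)$ an Artinian local $K$-algebra with residue field $K$. Its \emph{$h$-vector} is $(h_0,\dots,h_s)$, where $h_i=\dim_K\m^i/\m^{i+1}$ and the \emph{socle degree} $s$ is the last index with $h_s\neq0$. The algebra is \emph{level} if its socle $\Soc(A)=(0:\m)$ equals $\m^s$. It is \emph{Gorenstein} if moreover $h_s=1$.

Given $d\geq1$, a positive integer has a unique expansion $a=\binom{m_d}{d}+\dots+\binom{m_i}{i}$ with $m_d>\dots>m_i\ge i\ge1$, and one puts $a^{\langle d\rangle}=\binom{m_d+1}{d+1}+\dots+\binom{m_i+1}{i+1}$. An \emph{O-sequence} is a sequence $(1,h_1,\dots,h_s)$ of positive integers with $h_{d+1}\le h_d^{\langle d\rangle}$ for $1\le d<s$. It is called level, or Gorenstein, when it is the $h$-vector of a local algebra of that kind. The algebra is not required to be graded.

Level O-sequences are known only in special situations. Bertella \cite{Ber} described those with $h_1=2$, and De Stefani \cite{DS} those with $s\le3$. For graded algebras with $h_1=3$, the Gorenstein case is due to Stanley \cite{St}, and the level case is tabulated for $s\le5$ in \cite{GHMS}. Our purpose is to reprove the following result, which Masuti and Rossi obtained over an algebraically closed field of characteristic zero.

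\begin{introthm}[{\cite[Theorem 1]{MR}}]\label{thm:main}
Let $h=(1,3,h_2,h_3,h_4)$ be an O-sequence.
\begin{enumerate}
\item For $h_4=1$, the sequence $h$ is Gorenstein if and only if $h_3\le3$ and $h_2\le\binom{h_3+1}{2}+3-h_3$.
\item For $h_4\ge2$, the sequence $h$ is level if and only if $h_3\le3h_4$.
\end{enumerate}
\end{introthm}

The substance of the theorem is the existence statement in (b). The proof in \cite{MR}, the only earlier one we know, treats $h_4=2,3,4$ and $h_4\ge5$ in turn. Each case has two subcases, with lists of polynomials that branch further according to $(h_2,h_3)$, and the Hilbert function has to be checked for each list.

Our proof is also effective, and no Hilbert function has to be computed. We fix a triangular array of points in the plane and take $h_d$ of them in degree $d$. Macaulay's inequalities say that the corresponding powers of linear forms, in degrees at most $3$, span a module $W$. We then deal the points cyclically into $h_4$ classes and add up suitable powers within each class. The inequality $h_3\le3h_4$ keeps the classes linearly independent, so differentiating the sums gives back exactly $W$.

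As in \cite{MR}, part (a) comes from a statement in arbitrary embedding dimension.

\begin{introthm}[{\cite[Theorem 2]{MR}}]\label{thm:gor}
Let $h=(1,h_1,\dots,h_{s-1},1)$ be an O-sequence with $s\geq 3$.
\begin{enumerate}
\item If $h$ is Gorenstein, then
\begin{equation}\label{eq:bound}
h_{s-1}\le h_1\quad\text{and}\quad h_{s-2}\le\binom{h_{s-1}+1}{2}+h_1-h_{s-1}.
\end{equation}
\item If $s=4$, $h_2\ge h_3$ and \eqref{eq:bound} holds, then $h$ is Gorenstein.
\end{enumerate}
\end{introthm}

In \cite{MR} the bound is derived from Iarrobino's symmetric decomposition \cite{Ia94}. We obtain both parts from the elementary formula \eqref{eq:top}, which is a direct computation of the small piece of that decomposition that matters here.

Several ingredients are classical. Sums of powers are a standard source of dual generators \cite{Ia84,IK}, and terms of lower degree are used to adjust local Hilbert functions in \cite{DS,MR}. The triangular array is the Berzolari--Radon interpolation set \cite{Ra,CS}, a special case of the $k$-configurations of \cite{RR}. Realizing Hilbert functions by points placed on successive lines goes back at least to \cite{GMR}. What we add is the cyclic grouping of powers of different degrees, which turns such points into a local level algebra.

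The only result we quote without proof is Macaulay duality. Section~\ref{sec:prelim} recalls it and proves two lemmas, and Section~\ref{sec:char} contains the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Macaulay's inverse system}
Let $R=K[[x_1,\dots,x_r]]$, with maximal ideal $\n$, and let $R_d$ be the space of forms of degree $d$. Put $P_d=\Hom_K(R_d,K)$. Then $P=\bigoplus_dP_d$ is an $R$-module under $(g\circ f)(g')=f(gg')$. For $p\in K^r$ let $p^{[d]}\in P_d$ be evaluation at $p$. For $g\in R_e$ we have
\begin{equation}\label{eq:power}
g\circ p^{[d]}=g(p)\,p^{[d-e]},
\end{equation}
which is read as $0$ when $e>d$. In characteristic zero, $P$ is a polynomial ring on which $R$ acts by differentiation, and $p^{[d]}=\ell^d/d!$ for the linear form $\ell$ with coefficients $p$.

Macaulay duality (see \cite{Em,Ia94}) states that $I\mapsto M=\{f\in P: I\circ f=0\}$ is a bijection between the ideals with $A=R/I$ Artinian and the finitely generated submodules of $P$, and that the induced pairing $A\times M\to K$ is perfect. Let $M_{\le i}$ denote the space of elements of $M$ of degree at most $i$. The orthogonal of $\m^i$ is $M_{\le i-1}$, and that of $\Soc(A)$ is $\n\circ M$. Hence, if $A$ has socle degree $s$,
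\begin{equation}\label{eq:dual}
h_i=\dim_K M_{\le i}/M_{\le i-1},\qquad\text{and}\qquad A\text{ is level}\iff \n\circ M=M_{\le s-1}.
\end{equation}
Likewise, $A$ is Gorenstein exactly when $M$ is cyclic.

Suppose that $A$ is level, and present it with $r=h_1$. By Nakayama's lemma $M$ has $h_s$ generators $f_j$, and the elements $x_i\circ f_j$ span $M_{\le s-1}/M_{\le s-2}$. This gives the familiar bound
\begin{equation}\label{eq:easy}
h_{s-1}\le h_1h_s .
\end{equation}

\begin{lemma}\label{lem:separate}
Let $q_1,\dots,q_k\in K^r$ be linearly independent and let $f=\sum_i q_i^{[d_i+1]}$ with $d_i\geq 0$. Then $\n\circ f$ is the submodule generated by $q_1^{[d_1]},\dots,q_k^{[d_k]}$.
\end{lemma}

\begin{proof}
The module $\n\circ f$ is generated by the elements $g\circ f=\sum_i g(q_i)\,q_i^{[d_i]}$ with $g\in R_1$, and the values $g(q_i)$ can be prescribed at will.
\end{proof}

\subsection{Points on lines}\label{subsec:points}
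Let $r=3$. Take distinct $a_0,\dots,a_4\in K$, and let $L_k\subset\mathbb P^2$ be the line on which $\lambda_k=x_2-a_kx_1$ vanishes. Choose fifteen distinct points
\[
p_{kj}=(1,a_k,c_{kj})\in L_k\qquad(k,j\ge0,\ k+j\le4).
\]
The points with first index $k$ form \emph{row} $k$. We require that
\begin{equation}\label{eq:general}
\text{three of the points are collinear only if they belong to the same row.}
\end{equation}
This is possible because, when the $c_{kj}$ are chosen one after another, each has only finitely many values to avoid.

For $d\le4$ put $T_d=\{p_{kj}:k+j\le d\}$, ordered row by row, that is, lexicographically in $(k,j)$. Row $k$ of $T_d$ has $d+1-k$ points, and $|T_d|=\binom{d+2}{2}=\dim_KP_d$.

\begin{lemma}\label{lem:triangle}
\begin{enumerate}
\item The elements $p^{[d]}$ with $p\in T_d$ form a basis of $P_d$.
\item Let $1\le d\le3$. Let $X\ne\emptyset$ and $X'$ be initial segments of $T_d$ and $T_{d+1}$ with $|X'|\le|X|^{\langle d\rangle}$. Then for every $q\in X'$, the element $q^{[d]}$ lies in the span of $\{p^{[d]}:p\in X\}$.
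\end{enumerate}
\end{lemma}

\begin{proof}
A form $g\in R_d$ vanishing on the first $k$ rows of $T_d$ is divisible by $\lambda_0\cdots\lambda_{k-1}$. Indeed, if $g=\lambda_0\cdots\lambda_{i-1}g'$ with $i<k$, then $g'$ has degree $d-i$ and vanishes at $d-i+1$ points of $L_i$, so $\lambda_i$ divides $g'$. Taking $k=d+1$ gives $g=0$, which proves (a).

In (b) we may assume $X\ne T_d$, by (a). Then $X$ consists of $k\le d$ full rows and $c\le d-k$ further points, so
\[
|X|=\sum_{i=d-k+1}^{d}\binom{i+1}{i}+\sum_{i=d-k-c+1}^{d-k}\binom{i}{i},
\qquad\text{whence}\qquad |X|^{\langle d\rangle}=|X|+k.
\]
The first $|X|+k$ points of $T_{d+1}$ are those of $X$ and one new point on each of $L_0,\dots,L_{k-1}$. By the first paragraph, every $g\in R_d$ that vanishes on $X$ vanishes on these lines, hence on $X'$. This is the dual form of (b).
\end{proof}

\section{Characterization of level O-sequences}\label{sec:char}

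We begin with Gorenstein sequences.

\begin{proof}[Proof of Theorem \ref{thm:gor}]
Take $r=h_1$. Let $f\in P$ have degree $s$, with components $F$ and $G$ in degrees $s$ and $s-1$, and put $V=\{v\in R_1:v\circ F=0\}$. Let $g=g_0+g_1+\cdots\in R$ with $g_i\in R_i$. Then $g\circ f$ has degree at most $s-1$ exactly when $g_0=0$, and its component of degree $s-1$ is then $g_1\circ F$. It has degree at most $s-2$ exactly when also $g_1\in V$, and its component of degree $s-2$ is then $g_2\circ F+g_1\circ G$. By \eqref{eq:dual}, the algebra $A$ dual to $R\circ f$ has
\begin{equation}\label{eq:top}
h_{s-1}(A)=r-\dim_KV,\qquad h_{s-2}(A)=\dim_K(R_2\circ F+V\circ G).
\end{equation}

(a) Apply this to an algebra with $h$-vector $h$. We get $h_{s-1}\le h_1$ and $\dim_KV\circ G\le h_1-h_{s-1}$. Also $R_2\circ F$ is a quotient of $R_2/VR_1=\operatorname{Sym}^2(R_1/V)$, which has dimension $\binom{h_{s-1}+1}{2}$. This proves \eqref{eq:bound}.

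(b) Put $b=h_3$. The hypotheses allow us to write $h_2=n+c$ with $b\le n\le\binom{b+1}{2}$ and $0\le c\le r-b$. Let $e_1,\dots,e_r$ be the standard basis of $K^r$. Let $q_1,\dots,q_n$ be the first $n$ vectors in the list formed by $e_1,\dots,e_b$ followed by the $e_i+e_j$ with $i<j\le b$. A quadric in $x_1,\dots,x_b$ can take arbitrary values on this list, so there are such quadrics $u_i$ with $u_i(q_j)=\delta_{ij}$. Set
\[
f=\sum_{i=1}^{n}q_i^{[4]}+\sum_{i=b+1}^{b+c}e_i^{[3]}+\sum_{i=b+c+1}^{r}e_i^{[2]}.
\]
Then $u_i\circ f=u_i\circ F=q_i^{[2]}$, and these $n$ elements form a basis of $R_2\circ F$. If $v\in V$, then $0=vu_i\circ F=v(q_i)\,q_i^{[1]}$ for all $i$. Hence $V$ is the span of $x_{b+1},\dots,x_r$, and $V\circ G$ is the span of $e_{b+1}^{[2]},\dots,e_{b+c}^{[2]}$. Now \eqref{eq:top} gives $h_3(A)=b$ and $h_2(A)=n+c$. Finally, each $e_i^{[1]}$ lies in $R\circ f$, as one sees from $u_i\circ f$ for $i\le b$ and from $x_i\circ f$ for $i>b$. So $h_1(A)=r$.
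\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) In an O-sequence with $h_3\le3$ we have $h_2\ge h_3$, since $a^{\langle2\rangle}=a$ for $a\le2$. So the assertion follows from Theorem~\ref{thm:gor}.

(b) The condition is necessary by \eqref{eq:easy}. Conversely, put $t=h_4\geq 2$ and assume $h_3\le3t$. We use the points of \S\ref{subsec:points}.

\smallskip
\noindent\textbf{Step 1: the module.}
For $1\le d\le4$, let $X_d$ consist of the first $h_d$ points of $T_d$. We make one exception: if $(h_2,t)=(6,2)$, so that $h_3\le6$, we take the first $h_3$ points of $T_2$ as $X_3$. Let $W_0=P_0$, and let $W_d$ be the span of $\{p^{[d]}:p\in X_d\}$. Then $\dim_KW_d=h_d$ by Lemma~\ref{lem:triangle}(a), and
\begin{equation}\label{eq:closed}
q^{[d]}\in W_d\qquad\text{for all }q\in X_{d+1}\text{ and }d\le3.
\end{equation}
This is Lemma~\ref{lem:triangle}(b), except in the exceptional case, where it holds because $W_d=P_d$ for $d\le2$ and $X_4\subseteq X_3$. By \eqref{eq:power} and \eqref{eq:closed}, $W=W_0\oplus\dots\oplus W_3$ is a submodule of $P$.

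Let $Y=X_1\cup\dots\cup X_4$. For $q\in Y$ put $d(q)=3$ if $q\in X_4$, and otherwise let $d(q)$ be the largest $d$ with $q\in X_d$. The elements $q^{[d(q)]}$ lie in $W$, by \eqref{eq:closed} when $q\in X_4$. They generate $W$, because $x_1\circ q^{[d]}=q^{[d-1]}$.

\smallskip
\noindent\textbf{Step 2: the classes.}
We claim that $|Y|\le3t$. For $t\ge5$ this is clear, as $|T_4|=15$. For $t\le4$ we have $Y\subseteq T_3$. In the order of $T_3$, the sets $X_3$ and $X_4$ lie among the first $3t$ places, apart from the exceptional case. The set $T_1$ occupies places $1,2,5$, and $T_2$ occupies places $1,2,3,5,6,8$. So $Y$ lies among the first $3t$ places unless $(h_2,t)=(6,2)$, and in that case $Y=T_2$ has six points.

List $Y$ as $q_1,q_2,\dots$ in the order of $T_4$, so that $X_4=\{q_1,\dots,q_t\}$, and put
\[
C_j=\{q_i\in Y: i\equiv j \pmod t\}\qquad(1\le j\le t).
\]
Each class has at most three points. If $q_j,q_{j+t},q_{j+2t}$ were in one row, that row would contain $2t+1$ points of $Y$. But a row contains at most five points of $Y$, and at most four when $t=2$, since then $Y\subseteq T_3$. By \eqref{eq:general}, every $C_j$ is therefore linearly independent.

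\smallskip
\noindent\textbf{Step 3: the generators.}
Let $M$ be the submodule of $P$ generated by
\begin{equation}\label{eq:generators}
f_j=\sum_{q\in C_j}q^{[d(q)+1]}\qquad(1\le j\le t).
\end{equation}
By Lemma~\ref{lem:separate} and Step 1, $\n\circ M=W$. The components of degree $4$ of the $f_j$ are sums of the $q^{[4]}$ over disjoint subsets of $T_4$, and these subsets are nonempty because $d(q_j)=3$. So the components are linearly independent, by Lemma~\ref{lem:triangle}(a). It follows that
\[
M=W\oplus Kf_1\oplus\dots\oplus Kf_t,\qquad M_{\le3}=W=\n\circ M.
\]
By \eqref{eq:dual}, the algebra dual to $M$ is level with $h$-vector $h$.
\end{proof}

\begin{remark}
In characteristic zero no general choice is needed: if the $i$-th point of $T_4$ is in row $k$, take it to be $(1,k,5^i)$. The determinant of three points not all in one row is a combination of three distinct powers of $5$, with integer coefficients of absolute value at most $4$ that are not all zero. Such a combination does not vanish, so \eqref{eq:general} holds.
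\end{remark}

\begin{example}
The following sequences are not $h$-vectors of graded level algebras \cite[Table 1]{MR}. For them, \eqref{eq:generators} gives these generators.
\[
\begin{array}{c|l}
h&\text{generators of }M\\ \hline
\rule{0pt}{3ex}(1,3,3,4,2)&p_{00}^{[4]}+p_{02}^{[4]}+p_{10}^{[2]},\quad p_{01}^{[4]}+p_{03}^{[4]}\\[4pt]
(1,3,6,2,2)&p_{00}^{[4]}+p_{02}^{[3]}+p_{11}^{[3]},\quad p_{01}^{[4]}+p_{10}^{[3]}+p_{20}^{[3]}\\[4pt]
(1,3,6,7,9)&p_{00}^{[4]}+p_{20}^{[3]},\quad p_{01}^{[4]},\dots,p_{04}^{[4]},\quad p_{10}^{[4]},\dots,p_{13}^{[4]}
\end{array}
\]
\end{example}

\begin{remark}
The argument also shows that, for any $s\ge2$, an O-sequence $(1,3,h_2,\dots,h_s)$ with $3h_s\ge\binom{s+2}{2}$ is level. Use $s+1$ lines, make no exception in Step 1, and replace the degrees $3$ and $4$ by $s-1$ and $s$. Step 2 is then immediate, because $|T_s|\le3h_s$ and a row has at most $s+1\le2h_s$ points.
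\end{remark}

\begin{thebibliography}{GHMS}

\bibitem[Ber]{Ber} V. Bertella, \emph{Hilbert function of local Artinian level rings in codimension two}, J. Algebra \textbf{321} (2009), 1429--1442.

\bibitem[CS]{CS} J. Carnicer and T. Sauer, \emph{Observations on interpolation by total degree polynomials in two variables}, arXiv:1610.01850.

\bibitem[DS]{DS} A. De Stefani, \emph{Artinian level algebras of low socle degree}, Comm. Algebra \textbf{42} (2014), 729--754; arXiv:1208.3506.

\bibitem[Em]{Em} J. Emsalem, \emph{G\'eom\'etrie des points \'epais}, Bull. Soc. Math. France \textbf{106} (1978), 399--416.

\bibitem[GHMS]{GHMS} A. V. Geramita, T. Harima, J. C. Migliore and Y. S. Shin, \emph{The Hilbert function of a level algebra}, Mem. Amer. Math. Soc. \textbf{186} (2007), no.~872.

\bibitem[GMR]{GMR} A. V. Geramita, P. Maroscia and L. G. Roberts, \emph{The Hilbert function of a reduced $k$-algebra}, J. London Math. Soc. (2) \textbf{28} (1983), 443--452.

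\bibitem[Ia84]{Ia84} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984), 337--378.

\bibitem[Ia94]{Ia94} A. Iarrobino, \emph{Associated graded algebra of a Gorenstein Artin algebra}, Mem. Amer. Math. Soc. \textbf{107} (1994), no.~514.

\bibitem[IK]{IK} A. Iarrobino and V. Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[MR]{MR} S. K. Masuti and M. E. Rossi, \emph{Artinian level algebras of socle degree 4}, arXiv:1701.03180. Numbering and comparisons refer to the version of January 2017.

\bibitem[Ra]{Ra} J. Radon, \emph{Zur mechanischen Kubatur}, Monatsh. Math. \textbf{52} (1948), 286--300.

\bibitem[RR]{RR} L. G. Roberts and M. Roitman, \emph{On Hilbert functions of reduced and of integral algebras}, J. Pure Appl. Algebra \textbf{56} (1989), 85--104.

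\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\end{thebibliography}

\end{document}
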